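\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\dB}{\dot{\mathbf B}}
\newcommand{\hU}{\widehat U}
\newcommand{\Ufin}{U^{\mathrm{fin}}}
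\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cj}{\mathcal J}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\dm}{\diamond}

\begin{document}
\title{Quiver varieties and the modified quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Canonical basis, modified quantum group, Nakajima quiver varieties, Hall algebra}
\subjclass[2020]{17B37, 16G20, 20G42}

\begin{abstract}
We show that Lusztig's canonical basis of the modified quantum group and the dual canonical basis of the whole quantum group, which arises from Hall algebras of complexes and from cyclic quiver varieties, determine each other. This answers, for every semisimple Lie algebra, a question raised by Berenstein--Greenstein and by Chen--Lu--Pan--Ruan--Wang. It follows that the dual canonical basis restricts to a perfect basis of the ad-locally finite part. In types $A,D,E$ we realize Lusztig's basis by IC complexes on cyclic quiver varieties, and we prove that the transition polynomials between the two bases have nonnegative coefficients.
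\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be a semisimple Lie algebra. The canonical basis of a half of the quantum group \cite{Lusztig90}, \cite{Kashiwara91} has been extended to the whole quantum group in two ways. Lusztig \cite{Lusztig93} replaced the Cartan part by a family of idempotents, and constructed the canonical basis $\dB$ of the resulting modified quantum group $\dot\bU$. Its dual $\dB^*=\{b^*\}$ is Kashiwara's upper global basis of the quantum coordinate ring $\co$ \cite{Kashiwara93}, \cite{Kashiwara94}.

The second extension comes from Hall algebras. For a Dynkin quiver, Bridgeland \cite{Bridgeland} recovered the quantum group $U$ from $2$-periodic complexes, and Qin \cite{Qin} recovered it from IC complexes on cyclic quiver varieties. Scherotzke and Sibilla \cite{SS} linked these two constructions through Nakajima categories. Qin's construction gives a basis of $U$ itself. Lu and Pan \cite{LuPan} identified it with the double canonical basis $\bB$, which Berenstein and Greenstein \cite{BG} had defined algebraically in all types.

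The two theories have remained separate. Berenstein and Greenstein knew of no relation between $\bB$ and $\dB$ \cite[Remark 1.1]{BG}, and Chen, Lu, Pan, Ruan and Wang ask in the introduction of \cite{CLPRW} whether a direct connection exists. In this paper we give one.

The Drinfeld double has two families $K_i^+$, $K_i^-$ of Cartan generators. Setting $K_i^+=0$ gives a Heisenberg double, which has a canonical basis of its own \cite{BG}. By the triangular decomposition we can view it as a second basis of $U$, and we write $C^-$ for its element with the same label as $C\in\bB$. Restriction of functions to the big Bruhat cell defines a linear map $\Phi:\co\to U$, see Definition \ref{defphi}. Its image is the ad-locally finite part $\Ufin=\bigoplus_\lambda\cj_\lambda$ of Joseph and Letzter. Our main result is the following.

\begin{theorem}[Theorems \ref{heis} and \ref{main}]\label{intro1}
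There is a bijection $b\mapsto C_b$ from $\dB$ to $\bB\cap\Ufin$ such that:
\begin{enumerate}
\item $\Phi(b^*)=C_b^-$;
\item $C_b$ is the only bar-invariant element of $\Phi(b^*)+\sum_{b'\in\dB}q\Z[q]\,\Phi(b'^*)$.
\end{enumerate}
Every element of $\bB$ is one of the $C_b$ up to a Cartan factor.
\end{theorem}

Thus $\bB$ is obtained from Lusztig's basis by a single Kazhdan--Lusztig algorithm, and Lusztig's basis is obtained from $\bB$ by setting $K_i^+=0$. In Corollary \ref{formula} we deduce a formula for every element of $\dB$ in terms of structure constants of the double canonical basis. We also show there that, up to powers of $q$, the comultiplication constants of $\dB$ are among these structure constants. In the other direction we obtain the following properties of $\bB$.

\begin{theorem}[Theorem \ref{perfect}]
The set $\bB\cap\Ufin$ is an upper global basis of $\Ufin$ for the adjoint action. In particular it is a perfect basis. It contains a basis of each step $\bigoplus_{\lambda'\le\lambda}\cj_{\lambda'}$ of the Joseph--Letzter filtration.
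\end{theorem}

Perfectness is the locally finite case of \cite[Conjecture 1.24]{BG}. Both properties are established in \cite{BG} for $\mathfrak{sl}_2$.

Our last result is geometric. The cyclic quiver varieties of \cite{Qin} and \cite{SS} parametrize $2$-periodic complexes of representations. They contain the varieties $Z$ of morphisms of representations, as the loci where one of the two differentials vanishes.

\begin{theorem}[Theorem \ref{geometric}]\label{intro3}
Let $\g$ be of type $A,D,E$. The elements of $\dB$ and their comultiplication are computed by the IC complexes of the strata of $Z$. The polynomials defined by $\Phi(b^*)=\sum_{b'}P_{b,b'}C_{b'}$ are graded multiplicities in restrictions of IC complexes to $Z$. In particular $P_{b,b'}\in\N[q]$.
\end{theorem}

Positivity fails in type $G_2$, see Remark \ref{G2}. We do not treat the analogous question of \cite{CLPRW} for $\imath$quantum groups.

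Several ingredients are known. On each Peter--Weyl summand, $\Phi$ is a normalization of the map studied in \cite{RS}, \cite{JL}, \cite{Caldero} and \cite[Theorem 1.25]{BG}, and the quantum big cell appears in \cite{DP}. What is new is the behaviour of the bases. The main point is Lemma \ref{estimate}: the lower terms of $\Phi$ carry a power of $q$, given by the Casimir eigenvalue, which strictly exceeds the order of their poles. Our bound on the poles is the value of the $a$-function of \cite{Lusztig95}. Our treatment of the top term is close in spirit to \cite{Lusztig26}, where the canonical bases of tensor products are deduced from one topological basis. Fang and He \cite{FangHe} recently proved Lusztig's positivity conjecture for $\dB$ in all symmetric types, using the half of a larger quantum group. Corollary \ref{formula} shows that in types $A,D,E$ the comultiplicative part of that conjecture also follows from Qin's theorem. A cluster-theoretic description of $\dB^*$ is given in \cite{FeiLiu}.

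\section{Quantum groups and canonical bases}

\subsection{Notation}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, $P$ the weight lattice, $P_+$ the set of dominant weights and $\Gamma=\sum_i\N\alpha_i$. We write $\mu\le\lambda$ if $\lambda-\mu\in\Gamma$. We normalize the invariant form by $(\alpha_i,\alpha_j)=d_ia_{ij}$, with positive integers $d_i$, and put $q_i=q^{d_i}$. Let $\rho$ be the half sum of the positive roots, $w_0$ the longest element of the Weyl group, and $\alpha_{i^*}=-w_0\alpha_i$.

We work over $k=\Q(q^{1/N})$ with $N$ sufficiently divisible. Antilinear means semilinear for $q^{1/N}\mapsto q^{-1/N}$. Put $\ca=\Z[q,q^{-1}]$, and let $A_0,A_\infty\subset\Q(q)$ be the rings of functions regular at $0$ and at $\infty$. For $R\subset k$, we write $RB$ for the $R$-span of a set $B$.

Let $\bU$ be the Drinfeld--Jimbo algebra with generators $e_i,f_i,t_i^{\pm1}$, so that $[e_i,f_j]=\delta_{ij}(t_i-t_i^{-1})/(q_i-q_i^{-1})$ and
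\[
\Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i .
\]
Let $a\mapsto a^\top$ be the anti-automorphism which exchanges $e_i$ and $f_i$ and fixes $t_i$. Let $a\mapsto a^J$ be the automorphism $e_i\mapsto f_{i^*}$, $f_i\mapsto e_{i^*}$, $t_i\mapsto t_{i^*}^{-1}$.

\subsection{The double canonical basis}
We follow \cite{BG}. The algebra $\hU$ is generated by $E_i,F_i$ and commuting elements $K_i^+,K_i^-$, subject to the quantum Serre relations and
\begin{gather*}
K_i^\pm E_j=q^{\pm(\alpha_i,\alpha_j)}E_jK_i^\pm,\qquad K_i^\pm F_j=q^{\mp(\alpha_i,\alpha_j)}F_jK_i^\pm,\\
[F_i,E_j]=\delta_{ij}(q_i-q_i^{-1})(K_i^+-K_i^-).
\end{gather*}
We put $\wt E_i=\alpha_i=-\wt F_i$, and write $K_\nu^\pm$ for the monomial with exponent $\nu\in\Gamma$. The \emph{bar involution} is the antilinear anti-automorphism fixing the generators. We denote again by $\top$ the linear anti-automorphism exchanging $E_i$ and $F_i$ and fixing $K_i^\pm$. If $K$ is a Cartan monomial and $Kz=q^nzK$, we put $K\dm z=q^{-n/2}Kz$. This operation commutes with the bar involution and with $\top$.

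Let $U^+$ be the subalgebra generated by the $E_i$, and write $|x|$ for the weight of $x\in U^+$. Define operators $\partial_i,\partial_i'$ on $U^+$ by
\begin{equation}\label{comm}
[F_i,x]=(q_i-q_i^{-1})\bigl(K_i^+\dm\partial_ix-K_i^-\dm\partial'_ix\bigr).
\end{equation}
Then $\partial_iE_j=\delta_{ij}$ and
\begin{equation}\label{leib}
\partial_i(xy)=q^{(\alpha_i,|y|)/2}\,\partial_i(x)\,y+q^{-(\alpha_i,|x|)/2}\,x\,\partial_i(y).
\end{equation}
The usual nondegenerate pairing of $U^+$ with $\bU^-$ can be normalized by
\[
\langle1,1\rangle=1,\qquad\langle x,f_ia\rangle=\langle\partial_ix,a\rangle,\qquad\langle x,af_i\rangle=\langle\partial'_ix,a\rangle .
\]
The dual canonical basis $B^*$ of $U^+$ is dual to the canonical basis of $\bU^-$, and its elements are bar-invariant. We write $\theta_x\in\bU^-$ for the canonical basis element dual to $x\in B^*$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{BG}}]\label{BG}
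For $x,y\in B^*$ there are unique elements of $\hU$ of the form
\begin{align*}
x\circ_+y&\in y^\top x+\sum_{\nu>0}q\Z[q]\;K_\nu^+\dm(y'^\top x'),\\
x\circ_-y&\in y^\top x+\sum_{\nu>0}q^{-1}\Z[q^{-1}]\;K_\nu^-\dm(y'^\top x'),\\
x\bullet y&\in x\circ_+y+\sum_{\nu^+\ge0,\ \nu^->0}q^{-1}\Z[q^{-1}]\;K^+_{\nu^+}K^-_{\nu^-}\dm(x'\circ_+y')
\end{align*}
such that $x\circ_\pm y$ is bar-invariant modulo the ideal generated by the $K_i^\mp$, and $x\bullet y$ is bar-invariant. Here $x',y'\in B^*$ have weights $|x|-\nu$ and $|y|-\nu$, with $\nu=\nu^++\nu^-$ in the last line.
\end{theorem}

The elements $K^+_{\nu^+}K^-_{\nu^-}\dm(x\bullet y)$ form the \emph{double canonical basis} of $\hU$.

We will use three specializations of $\hU$. They are generated by $E_i,F_i$ and a group of elements $K_\kappa$, $\kappa\in\frac12P$, with $K_\kappa zK_{-\kappa}=q^{(\kappa,\wt z)}z$. Their relations are obtained by substituting $s_\pm K_{\pm\alpha_i}$ for $K_i^\pm$. The choice $(s_+,s_-)=(1,1)$ gives the quantum group $U$. The choices $(1,0)$ and $(0,1)$ give the \emph{Heisenberg doubles} $\ch_+$ and $\ch_-$. In each of them
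\begin{equation}\label{diamond}
(K_\kappa\dm z)(K_{\kappa'}\dm z')=q^{((\kappa,\wt z')-(\kappa',\wt z))/2}\,K_{\kappa+\kappa'}\dm(zz').
\end{equation}
All three algebras have the basis $\bS=\{K_\kappa\dm(y^\top x)\}$, where $x,y\in B^*$. \emph{We use $\bS$ to identify them as vector spaces.} Their products and their bar involutions are different. Put
\[
\bB^\pm=\{K_\kappa\dm(x\circ_\pm y)\},\qquad\bB=\{K_\kappa\dm(x\bullet y)\}.
\]
The elements of $\bB^\pm$ are fixed by the bar involution of $\ch_\pm$, and those of $\bB$ by that of $U$. By unitriangularity, $\bS$, $\bB^\pm$ and $\bB$ are bases with the same $\ca$-span.

\subsection{The modified quantum group}\label{modified}
For $\lambda\in P_+$ let $V(\lambda)$ be the simple $\bU$-module with highest weight vector $\eta$. It carries a bar involution, and a symmetric form with $(\eta,\eta)=1$ and $(av,u)=(v,a^\top u)$. Let $B(\lambda)$ be the basis dual to the canonical basis. We write $w^\vee$ for the canonical basis element dual to $w\in B(\lambda)$, and $\xi=\xi^\vee$ for the element of lowest weight. There is a unique linear map $J$ of $V(\lambda)$ with $J\eta=\xi$ and $J(av)=a^JJv$. It is an isometry, and it permutes $B(\lambda)$ by \cite[21.1.2]{Lusztig93}.

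For $\mu\in\lambda+\Z\Gamma$ put
\[
h_\lambda(\mu)=\tfrac12\bigl((\lambda,\lambda)-(\mu,\mu)\bigr),\qquad c_\lambda(\mu)=(-1)^{\operatorname{ht}(\lambda-\mu)}q^{-h_\lambda(\mu)-(\lambda-\mu,\rho)} .
\]
Then $c_\lambda(\lambda)=1$ and
\begin{equation}\label{rec}
c_\lambda(\mu-\alpha_i)=-q^{-(\alpha_i,\mu)}c_\lambda(\mu).
\end{equation}
On $V(\lambda)_\mu$ the form $q^{h_\lambda(\mu)}(\ ,\ )$ is Kashiwara's polarization, for which the canonical basis is orthonormal at $q=0$ \cite[Proposition 5.1.1]{Kashiwara91}. Hence
\begin{equation}\label{lowup}
w^\vee\in q^{-h_\lambda(\mu)}A_0B(\lambda)\qquad\text{for }w\in B(\lambda)_\mu .
\end{equation}

Let $T=T'_{w_0,-1}$ be Lusztig's braid operator on finite-dimensional modules. On each weight space it is given by a locally finite $\ca$-linear combination of products of divided powers, which does not depend on the module \cite[5.2.1]{Lusztig93}. The following lemma is standard, compare \cite{KT}.

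\begin{lemma}\label{T}
We have $Tv=c_\lambda(\mu)Jv$ for $v\in V(\lambda)_\mu$. Furthermore, $T(\eta\otimes z)=\xi\otimes Tz$ for every vector $z$ in a finite-dimensional module.
\end{lemma}

\begin{proof}
By \cite[39.1.2 and 37.1.3]{Lusztig93} we have $T\eta=\xi$ and $Tf_iv=-e_{i^*}t_{i^*}Tv$. If $v$ has weight $\mu$, the last vector is $-q^{-(\alpha_i,\mu)}e_{i^*}Tv$. The first claim follows by induction from \eqref{rec}.

On a tensor product, $T_i=T'_{i,-1}$ equals $T_i\otimes T_i$ followed by an operator in $1+\sum_{n>0}k\,f_i^n\otimes e_i^n$ \cite[5.3.4]{Lusztig93}. If $e_iy=0$ then $f_iT_iy=0$, and so $T_i(y\otimes z)=T_iy\otimes T_iz$. We apply this along a reduced word of $w_0$.
\end{proof}

Let $\co$ be the algebra of matrix coefficients of the $V(\lambda)$, viewed as functions on $\dot\bU$, with the product dual to $\Delta$. We identify
\[
\co=\bigoplus_{\lambda\in P_+}V(\lambda)\otimes V(\lambda),\qquad(v\otimes u)(a)=(Jv,au),
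\]
and call $(\wt v,\wt u)$ the \emph{biweight} of $v\otimes u$. The involution $\overline{v\otimes u}=\bar v\otimes\bar u$ is dual to the bar involution of $\dot\bU$. We use the following theorem of Kashiwara and Lusztig, see \cite[\S7]{Kashiwara93}, \cite{Kashiwara94}, \cite[Chapter 29]{Lusztig93} and the account in \cite[\S8]{KKKO}.

\begin{theorem}\label{PW}
The dual $\dB^*$ of $\dB$ is a basis of $\co$, and $A_0\dB^*$ is the $A_0$-span of the $v\otimes u$ with $\lambda\in P_+$ and $v,u\in B(\lambda)$. There is a bijection between elements $b\in\dB$ and such triples $(\lambda,v,u)$, determined by
\[
b^*\equiv v\otimes u\pmod{qA_0\dB^*}.
\]
The element $b^*$ is bar-invariant, has the biweight of $v\otimes u$, and lies in the sum of the $V(\lambda')\otimes V(\lambda')$ with $\lambda'\le\lambda$.
\end{theorem}

We write $b=(\lambda,v,u)$, and similarly $b'=(\lambda',v',u')$.

\subsection{The adjoint action on $\co$}
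The two actions of $\bU$ on the tensor factors are given by left and right translations. Hence their divided powers preserve $\ca\dB^*$. The \emph{adjoint action} is
\begin{equation}\label{ad}
\begin{aligned}
e_i\cdot(v\otimes u)&=f_iv\otimes u+t_i^{-1}v\otimes e_iu,\\
f_i\cdot(v\otimes u)&=v\otimes f_iu+e_iv\otimes t_i^{-1}u .
\end{aligned}
\end{equation}
It makes $V(\lambda)\otimes V(\lambda)$ into Lusztig's module ${}^\omega V(\lambda)\otimes V(\lambda)$, which is generated by $\eta\otimes\eta$ \cite[23.3.6]{Lusztig93}. Because of the twist by $\omega$, the quasi-$R$-matrix acts on it through an element
\[
\Theta=1+\sum_{\nu>0}\Theta_\nu,\qquad\Theta_\nu\in\bU^+_\nu\otimes\bU^+_\nu .
\]
Each $\Theta_\nu$ lies in the divided power $\ca$-form \cite[24.1.6]{Lusztig93}. The map $\Psi(z)=\Theta\bar z$ is an antilinear involution, which commutes with the operators \eqref{ad} and fixes $\eta\otimes\eta$ \cite[24.3.2]{Lusztig93}.

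Recall that an \emph{upper global basis} of an integrable module is a basis of weight vectors with three properties. Its $\ca$-span is stable under divided powers, it is fixed by an antilinear involution commuting with the $e_i$ and $f_i$, and it gives an upper crystal basis at $q=0$.

\begin{lemma}\label{sharp}
\textup{(1)} For $v,u\in B(\lambda)$ there is a unique $\Psi$-invariant element $(v\otimes u)^\sharp$ in $v\otimes u+q\Z[q]\,(B(\lambda)\otimes B(\lambda))$.

\textup{(2)} For $b\in\dB$ there is a unique $\Psi$-invariant element $b^\sharp$ in $b^*+q\Z[q]\dB^*$. If $b'^*$ occurs in $b^\sharp-b^*$, then $\lambda'\le\lambda$ and the biweight of $b'^*$ exceeds that of $b^*$ by $(\nu,\nu)$ for some $\nu>0$.

\textup{(3)} The $b^\sharp$ form an upper global basis of $\co$ for the adjoint action.
\end{lemma}

\begin{proof}
In both bases the matrix of $\Psi$ has entries in $\ca$ and is unitriangular with respect to biweights. So (1) and (2) follow from Lusztig's lemma \cite[24.2.1]{Lusztig93}, applied in $V(\lambda)\otimes V(\lambda)$ and in $\bigoplus_{\lambda'\le\lambda}V(\lambda')\otimes V(\lambda')$.

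The $\ca$-span of the $b^\sharp$ is $\ca\dB^*$. It is stable under the divided powers of \eqref{ad}, since $\Delta$ is defined over $\ca$. By Theorem \ref{PW}, at $q=0$ the $b^\sharp$ give the tensor products of the upper crystal bases of ${}^\omega V(\lambda)$ and $V(\lambda)$. These are upper crystal bases by the tensor product theorem \cite{Kashiwara91}.
\end{proof}

\section{The big cell and the Heisenberg doubles}

\subsection{The comparison map}
For $\mu\in P$ define an injective linear map $[\ ]_\mu:U^+\otimes U^+\to U$ by
\[
[x\otimes y]_\mu=K_{2\mu-(|x|+|y|)/2}\dm(y^\top x).
\]

\begin{definition}\label{defphi}
For $\varphi\in\co$ put
\[
\Phi(\varphi)=\sum_{\mu\in P}\ \sum_{x,y\in B^*}\varphi\bigl(\theta_x^J\,T1_\mu\,\theta_y^\top\bigr)\,[x\otimes y]_\mu .
\]
Here $1_\mu$ is the projection onto the weight $\mu$. The sum is finite, because $\varphi$ is a matrix coefficient of a finite-dimensional module.
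\end{definition}

By the integrality of $T$ we have
\begin{equation}\label{integral}
\Phi(\ca\dB^*)\subset\ca\bS .
\end{equation}

For weight vectors $v,w\in V(\lambda)$ define $x_{v,w}\in U^+$ by $\langle x_{v,w},a\rangle=(v,aw)$. It has weight $\wt w-\wt v$, and
\begin{equation}\label{partial}
\partial_ix_{v,w}=x_{e_iv,w},\qquad\partial'_ix_{v,w}=x_{v,f_iw},\qquad\overline{x_{v,w}}=x_{\bar v,\bar w}.
\end{equation}
Put $x_v=x_{v,\eta}$. By \cite[14.4.11]{Lusztig93} the map $v\mapsto x_v$ embeds $B(\lambda)$ in $B^*$, and each element of $B^*$ is in its image for all sufficiently dominant $\lambda$. Finally, define
\[
\pi_\mu:V(\lambda)\otimes V(\lambda)\to U^+\otimes U^+,\qquad\pi_\mu(v\otimes u)=\sum_{w\in B(\lambda)_\mu}x_{v,w}\otimes x_{u,w^\vee}.
\]
Note that $\pi_\lambda(v\otimes u)=x_v\otimes x_u$.

\begin{lemma}\label{expansion}
For $z\in V(\lambda)\otimes V(\lambda)$ we have $\Phi(z)=\sum_{\mu\le\lambda}c_\lambda(\mu)\,[\pi_\mu z]_\mu$. In particular $\Phi(\eta\otimes\eta)=K_{2\lambda}$.
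\end{lemma}

\begin{proof}
By Lemma \ref{T},
\begin{align*}
(Jv,\theta_x^JT1_\mu\theta_y^\top u)&=c_\lambda(\mu)\,(v,\theta_x1_\mu\theta_y^\top u)\\
&=c_\lambda(\mu)\sum_{w\in B(\lambda)_\mu}(v,\theta_xw)(u,\theta_yw^\vee).
\end{align*}
The last sum is the coefficient of $x\otimes y$ in $\pi_\mu(v\otimes u)$.
\end{proof}

\subsection{Equivariance}
In each of the algebras $U,\ch_+,\ch_-$ define
\[
\se_i(z)=\frac{K_{-\alpha_i}\dm[z,\,K_{\alpha_i/2}\dm E_i]}{q_i-q_i^{-1}},\qquad
\sff_i(z)=\frac{K_{-\alpha_i}\dm[K_{\alpha_i/2}\dm F_i,\,z]}{q_i-q_i^{-1}} .
\]
These operators commute with the bar involution of the algebra, and $\sff_i(z)=\se_i(z^\top)^\top$.

On $U$ they are a symmetric normalization of the adjoint action used in \cite{BG}, which is given by $z\mapsto[E_i,z]K_{-\alpha_i}$ and $z\mapsto K_{-\alpha_i}[K_{\alpha_i}F_i,z]$. One passes from that action to ours by rescaling on each weight space and conjugating by the automorphism $z\mapsto K_{\wt z/2}\dm z$, which permutes $\bB$. Let $\cj_\lambda\subset U$ be the subspace generated by $K_{2\lambda}$ under the $\se_i,\sff_i$, and put $\Ufin=\sum_{\lambda\in P_+}\cj_\lambda$. Up to the same automorphism, this is the ad-locally finite part of the simply connected quantum group \cite{JL}.

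For homogeneous $x\in U^+$ put
\[
D_i^\mu x=\frac{q^nxE_i-q^{-n}E_ix}{q_i-q_i^{-1}},\qquad n=(\alpha_i,\mu-|x|/2).
\]

\begin{lemma}\label{calc}
\textup{(1)} In the algebra with parameters $(s_+,s_-)$ we have
\begin{multline*}
\se_i[x\otimes y]_\mu=[D_i^\mu x\otimes y]_\mu+s_+q^{(\alpha_i,|x|-\mu)}[x\otimes\partial_iy]_\mu\\
-s_-q^{-(\alpha_i,\mu)}[x\otimes\partial'_iy]_{\mu-\alpha_i}.
\end{multline*}

\textup{(2)} If $w$ has weight $\mu$, then $D_i^\mu x_{v,w}=x_{f_iv,w}-x_{v,e_iw}$.
\end{lemma}

\begin{proof}
(1) Let $\kappa=2\mu-(|x|+|y|)/2$ and let $n$ be as above. By \eqref{diamond},
\[
(q_i-q_i^{-1})\,\se_i[x\otimes y]_\mu=K_{\kappa-\alpha_i/2}\dm\bigl(q^ny^\top xE_i-q^{-n}E_iy^\top x\bigr).
\]
Applying $\top$ to \eqref{comm} gives
\[
E_iy^\top=y^\top E_i-(q_i-q_i^{-1})\bigl(s_+K_{\alpha_i}\dm(\partial_iy)^\top-s_-K_{-\alpha_i}\dm(\partial'_iy)^\top\bigr).
\]
We substitute this and use $(K_{\pm\alpha_i}\dm z)x=q^{\pm(\alpha_i,|x|)/2}K_{\pm\alpha_i}\dm(zx)$.

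(2) We use induction on the common weight of the two sides. In weight zero we have $x_{v,w}=0$, and the claim is $(f_iv,w)=(v,e_iw)$. An element of positive weight is determined by its images under the $\partial_j$. By \eqref{leib},
\[
\partial_jD_i^\mu x=D_i^\mu\partial_jx+\delta_{ij}\,\frac{q^{(\alpha_i,\mu-|x|)}-q^{-(\alpha_i,\mu-|x|)}}{q_i-q_i^{-1}}\,x .
\]
For $x=x_{v,w}$ we have $\mu-|x|=\wt v$, so the last term is $x_{[e_j,f_i]v,w}$. By induction the first term on the right is $x_{f_ie_jv,w}-x_{e_jv,e_iw}$. Their sum is $\partial_j(x_{f_iv,w}-x_{v,e_iw})$.
\end{proof}

\begin{proposition}\label{equivariant}
Let $z\in V(\lambda)\otimes V(\lambda)$.
\begin{enumerate}
\item In $\ch_-$ we have $\se_i\Phi(z)=\Phi((f_i\otimes1)z)$, $\sff_i\Phi(z)=\Phi((1\otimes f_i)z)$ and $\overline{\Phi(z)}=\Phi(\bar z)$.
\item In $U$ we have $\se_i\Phi(z)=\Phi(e_i\cdot z)$, $\sff_i\Phi(z)=\Phi(f_i\cdot z)$ and $\overline{\Phi(z)}=\Phi(\Psi z)$.
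\item In $\ch_+$ the formulas of \textup{(2)} hold for the map $z\mapsto[\pi_\lambda z]_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $z=v\otimes u$ with weight vectors $v,u$. Since $e_i$ and $f_i$ are adjoint, we can put
\[
R_\mu=\sum_{w\in B(\lambda)_\mu}x_{v,e_iw}\otimes x_{u,w^\vee}=\sum_{w\in B(\lambda)_{\mu+\alpha_i}}x_{v,w}\otimes x_{u,f_iw^\vee}.
\]
Lemma \ref{calc} and \eqref{partial} give
\begin{multline*}
\se_i[\pi_\mu z]_\mu=\bigl[\pi_\mu(f_iv\otimes u+s_+t_i^{-1}v\otimes e_iu)\bigr]_\mu\\
-[R_\mu]_\mu-s_-q^{-(\alpha_i,\mu)}[R_{\mu-\alpha_i}]_{\mu-\alpha_i}.
\end{multline*}
If $s_-=1$, we multiply by $c_\lambda(\mu)$ and sum over $\mu$. The terms $R_\mu$ cancel by \eqref{rec}. If $s_-=0$, we take $\mu=\lambda$ and use $R_\lambda=0$. This proves the three formulas for $\se_i$. Those for $\sff_i$ follow, since $\top$ exchanges $[\pi_\mu(v\otimes u)]_\mu$ and $[\pi_\mu(u\otimes v)]_\mu$.

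In each case the operators generate $V(\lambda)\otimes V(\lambda)$ from $\eta\otimes\eta$, and they commute with the involutions on both sides. These involutions fix $\eta\otimes\eta$ and its image $K_{2\lambda}$. The remaining formulas follow.
\end{proof}

In particular $\Phi(V(\lambda)\otimes V(\lambda))=\cj_\lambda$. We next compare the products.

\begin{proposition}\label{product}
Let $\varphi,\varphi'\in\co$ have biweights $(\beta,\gamma)$ and $(\beta',\gamma')$. Then in $\ch_-$
\[
\Phi(\varphi)\,\Phi(\varphi')=q^{(\beta+\gamma,\,\gamma'-\beta')/2}\,\Phi(\varphi'\varphi).
\]
\end{proposition}

\begin{proof}
Suppose first that $\varphi'=\eta\otimes\eta\in V(\lambda')\otimes V(\lambda')$, so that $\varphi'(a)=(\xi,a\eta)$. We compute in a tensor product with first factor $V(\lambda')$. We have $\theta_y^\top(\eta\otimes z)=q^{(\lambda',|y|)}\eta\otimes\theta_y^\top z$ and $T(\eta\otimes z)=\xi\otimes Tz$. The component of $\theta_x^J(\xi\otimes z)$ along $\xi$ is $q^{-(\lambda',|x|)}\theta_x^Jz$. Hence
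\[
(\varphi'\varphi)\bigl(\theta_x^JT1_{\mu+\lambda'}\theta_y^\top\bigr)=q^{(\lambda',|y|-|x|)}\,\varphi\bigl(\theta_x^JT1_\mu\theta_y^\top\bigr).
\]
By \eqref{diamond} this says that $\Phi(\varphi'\varphi)=\Phi(\varphi)K_{2\lambda'}$, as required.

Put $l=f_i\otimes1$ and $r=1\otimes f_i$. Then $(l\varphi)(a)=\varphi(f_{i^*}a)$ and $(r\varphi)(a)=\varphi(af_i)$, so
\begin{align*}
l(\varphi'\varphi)&=q^{(\alpha_i,\beta)}\,l(\varphi')\varphi+\varphi'\,l(\varphi),\\
r(\varphi'\varphi)&=q^{-(\alpha_i,\gamma)}\,r(\varphi')\varphi+\varphi'\,r(\varphi).
\end{align*}
On the other hand $\wt\Phi(\varphi)=\gamma-\beta$, and by \eqref{diamond} both $\delta=\se_i$ and $\delta=\sff_i$ satisfy
\[
\delta(zz')=q^{(\alpha_i,\wt z')/2}\delta(z)z'+q^{-(\alpha_i,\wt z)/2}z\delta(z').
\]
Assume that the identity holds for $\varphi'$ and all $\varphi$. We apply $\se_i$ to it and use Proposition \ref{equivariant}(1). The terms containing $l\varphi$ cancel by the assumption, and what remains is the identity for $l\varphi'$. Applying $\sff_i$ gives the identity for $r\varphi'$ in the same way. These operators generate $\co$ from the vectors $\eta\otimes\eta$.
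\end{proof}

\section{Comparison of the canonical bases}

For $b=(\lambda,v,u)\in\dB$ put $\kappa=2\lambda-(|x_v|+|x_u|)/2$ and
\[
C_b=K_\kappa\dm(x_v\bullet x_u)\in\bB,\qquad C_b^\pm=K_\kappa\dm(x_v\circ_\pm x_u)\in\bB^\pm .
\]
The triple $(\kappa,x_v,x_u)$ determines $b$, so these three maps are injective. Every element of $\bB$ has the form $K_{\kappa'}\dm C_b$, since any two elements of $B^*$ come from a common $B(\lambda)$.

\begin{lemma}\label{estimate}
Let $\mu<\lambda$ and $z\in A_0(B(\lambda)\otimes B(\lambda))$. Let $\mathbf X$ be an $A_0$-basis of $A_0(B^*\otimes B^*)$. If the coefficients of $\pi_\mu z$ in $\mathbf X$ are bar-invariant, then
\[
c_\lambda(\mu)\,\pi_\mu z\in q^{-1}A_\infty\mathbf X .
\]
\end{lemma}

\begin{proof}
Let $v\in B(\lambda)$ and $w\in B(\lambda)_\mu$. The function $a\mapsto(v,aw)$ lies in $A_0\dB^*$ by Theorem \ref{PW}, and $\theta_x1_\mu\in\dB$ by \cite[25.2.6]{Lusztig93}. Hence $(v,\theta_xw)\in A_0$, that is, $x_{v,w}\in A_0B^*$.

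Put $h=h_\lambda(\mu)$. By \eqref{lowup}, the coefficients of $\pi_\mu z$ in $\mathbf X$ lie in $q^{-h}A_0$. Being bar-invariant, they also lie in $q^hA_\infty$. The claim follows, because $c_\lambda(\mu)=\pm q^{-h-(\lambda-\mu,\rho)}$ and $(\lambda-\mu,\rho)\ge1$.
\end{proof}

\begin{theorem}\label{heis}
For every $b\in\dB$ we have $\Phi(b^*)=C_b^-$.
\end{theorem}

\begin{proof}
Let $b=(\lambda,v,u)$. By \eqref{partial} the coefficients of $\pi_\mu(v\otimes u)$ in $B^*\otimes B^*$ are bar-invariant. Lemmas \ref{expansion} and \ref{estimate} give
\[
\Phi(v\otimes u)\in[x_v\otimes x_u]_\lambda+q^{-1}A_\infty\bS=C_b^-+q^{-1}A_\infty\bB^-,
\]
where the equality follows from Theorem \ref{BG}. By Proposition \ref{equivariant}(1), $\Phi(v\otimes u)$ is fixed by the bar involution of $\ch_-$. Applying this involution we obtain
\[
\Phi(v\otimes u)\in C_b^-+qA_0\bB^-.
\]
This holds for all triples $(\lambda,v,u)$. So by Theorem \ref{PW} we have $\Phi(A_0\dB^*)\subset A_0\bB^-$ and $\Phi(b^*)-C_b^-\in qA_0\bB^-$. The coefficients of this difference lie in $\ca$ by \eqref{integral}, and they are bar-invariant by Proposition \ref{equivariant}(1). A bar-invariant element of $q\Z[q]$ is zero.
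\end{proof}

In particular $\Phi$ is injective.

\subsection{The proof of the main theorem}
The basis $\bB$ is defined in terms of the other Heisenberg double $\ch_+$. We first describe its bar involution. By Theorem \ref{BG} there are elements
\[
x\star y\in x\otimes y+q\Z[q]\,(B^*\otimes B^*),
\]
with correction terms of smaller weight, such that for all $\mu$
\[
[x\star y]_\mu=K_{2\mu-(|x|+|y|)/2}\dm(x\circ_+y).
\]
They form an $A_0$-basis $\mathbf X$ of $A_0(B^*\otimes B^*)$. Let $\psi$ be the antilinear involution of $U^+\otimes U^+$ which fixes them. The bar involution of $\ch_+$ sends $[z]_\mu$ to $[\psi z]_\mu$.

\begin{lemma}\label{psi}
On $V(\lambda)\otimes V(\lambda)$ we have $\psi\pi_\mu=\pi_\mu\Psi$ for every $\mu$.
\end{lemma}

\begin{proof}
The operators $\partial_i$ are dual to left multiplication by the $f_i$, so $e_i\mapsto\partial_i$ defines a locally nilpotent action of $\bU^+$ on $U^+$. Hence $\Theta$ acts on $U^+\otimes U^+$. Define an antilinear map by $\psi'(x\otimes y)=\Theta(\bar x\otimes\bar y)$. By \eqref{partial} we have $\psi'\pi_\mu=\pi_\mu\Psi$ for all $\lambda$ and $\mu$. By Proposition \ref{equivariant}(3) we also have $\psi\pi_\lambda=\pi_\lambda\Psi$ on $V(\lambda)\otimes V(\lambda)$. Thus $\psi$ and $\psi'$ agree on all $x_v\otimes x_u$. As $\lambda$ varies these elements span $U^+\otimes U^+$, so $\psi=\psi'$.
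\end{proof}

\begin{theorem}\label{main}
For every $b\in\dB$ we have $\Phi(b^\sharp)=C_b$. Consequently $\bB\cap\Ufin=\{C_b\}$ is a basis of $\Ufin$, and $C_b$ is the only bar-invariant element of $U$ in $\Phi(b^*)+q\Z[q]\,\Phi(\dB^*)$.
\end{theorem}

\begin{proof}
Let $b=(\lambda,v,u)$ and $z=(v\otimes u)^\sharp$. By Lemma \ref{psi} each $\pi_\mu z$ is fixed by $\psi$, so its coefficients in $\mathbf X$ are bar-invariant. The top term $\pi_\lambda z$ lies in $x_v\otimes x_u+q\Z[q](B^*\otimes B^*)$, and therefore equals $x_v\star x_u$. Lemma \ref{estimate} applies to the other terms. We obtain
\[
\Phi(z)\in C_b^++q^{-1}A_\infty\bB^+=C_b+q^{-1}A_\infty\bB,
\]
where the equality follows from Theorem \ref{BG}. By Proposition \ref{equivariant}(2), $\Phi(z)$ is bar-invariant in $U$. Hence $\Phi(z)\in C_b+qA_0\bB$.

The elements $(v\otimes u)^\sharp$ form an $A_0$-basis of $A_0\dB^*$, and $b^\sharp\equiv z$ modulo $qA_0\dB^*$. It follows that $\Phi(b^\sharp)-C_b\in qA_0\bB$. The coefficients of this difference lie in $\ca$ by \eqref{integral}, and they are bar-invariant by Proposition \ref{equivariant}(2). So they vanish.

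The other assertions follow from $\Phi(\co)=\Ufin$ and from the uniqueness in Lemma \ref{sharp}(2).
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$, $K=K_\alpha$ and $C=FE-qK-q^{-1}K^{-1}$. Let $\xi$ be the lowest weight vector of the three-dimensional simple module. Then $\xi\otimes\xi\in\dB^*$, and
\begin{align*}
\Phi(\xi\otimes\xi)&=F^2E^2-(q^{-1}+q^{-3})K^{-1}FE+q^{-2}K^{-2}\\
&=(C^2-1)+(q+q^3)KC+q^4K^2+q^2 .
\end{align*}
The first line is $E^2\circ_-E^2$. In the second line $C^2-1$, $KC$, $K^2$ and $1$ belong to $\bB$.
\end{example}

\begin{theorem}\label{perfect}
The $C_b$ form an upper global basis of $\Ufin$ for the operators $\se_i,\sff_i$. The $C_{b'}$ with $\lambda'\le\lambda$ form a basis of $\bigoplus_{\lambda'\le\lambda}\cj_{\lambda'}$.

Furthermore, put $\varepsilon_i(C)=\max\{n:\se_i^nC\ne0\}$. If $n=\varepsilon_i(C_b)>0$, then there is a unique $b'$ with $\varepsilon_i(C_{b'})=n-1$ and
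\[
\se_iC_b\in\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}}\,C_{b'}+\sum_{\varepsilon_i(C_{b''})<n-1}\ca\,C_{b''}.
\]
The same holds for $\sff_i$.
\end{theorem}

\begin{proof}
The first two statements follow from Theorem \ref{main}, Proposition \ref{equivariant}(2) and Lemma \ref{sharp}. The last one holds for every upper global basis \cite[Lemma 5.1.1]{Kashiwara93}.
\end{proof}

We now express Lusztig's basis through the double canonical basis of $\hU$. The following congruence is also a consequence of \cite[Theorem D]{CLPRW}.

\begin{lemma}\label{truncation}
In $\hU$ we have $x\bullet y\equiv x\circ_-y$ modulo the ideal generated by the $K_i^+$.
\end{lemma}

\begin{proof}
Choose $b=(\lambda,v,u)$ with $x=x_v$ and $y=x_u$. Expand $x\bullet y$ in the elements $K^+_{\nu^+}K^-_{\nu^-}\dm(x'\circ_-y')$, where $|x|-|x'|=|y|-|y'|=\nu^++\nu^-$. These have distinct images in $\bB^-$, so applying $K_\kappa\dm$ gives the expansion of $C_b$ in $\bB^-$. By Theorems \ref{heis} and \ref{main} this is the image of the expansion of $b^\sharp$ in $\dB^*$. If a term becomes $C_{b'}^-$, then comparing Cartan factors gives
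\begin{equation}\label{labels}
\lambda'=\lambda-\nu^-,\qquad\wt v'=\wt v+\nu^+,\qquad\wt u'=\wt u+\nu^+ .
\end{equation}
By Lemma \ref{sharp}(2) we have $\nu^+>0$ unless $b'=b$.
\end{proof}

\begin{corollary}\label{formula}
Let $b=(\lambda,v,u)\in\dB$. For $\nu\in\Gamma$ and $z\in\hU$, denote by $n_{b,\nu}(z)$ the coefficient of $K_\nu^-\dm(x_v\bullet x_u)$ in the expansion of $z$ in the double canonical basis.
\begin{enumerate}
\item On every finite-dimensional module,
\[
b=\sum_{\nu\in\Gamma}\ \sum_{x,y\in B^*}n_{b,\nu}(y^\top x)\ \theta_x^J\,T1_{\lambda+\nu}\,\theta_y^\top .
\]
\item Let $b',b''\in\dB$ and $\nu=\lambda'+\lambda''-\lambda$. The coefficient of $b'\otimes b''$ in $\Delta(b)$ is zero if $\nu\notin\Gamma$. Otherwise it is a power of $q^{1/N}$ times
\[
n_{b,\nu}\bigl((x_{v''}\bullet x_{u''})(x_{v'}\bullet x_{u'})\bigr).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{truncation}, the homomorphism $\hU\to\ch_-$ sends $K^-_\nu\dm(x\bullet y)$ to $K_{-\nu}\dm(x\circ_-y)$, and it kills the other elements of the double canonical basis. By Theorem \ref{heis}, for every $\varphi\in\co$ the value $\varphi(b)$ is the coefficient of $C_b^-$ in $\Phi(\varphi)$.

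The coefficient of $C_b^-$ in $[x\otimes y]_\mu$ is $n_{b,\mu-\lambda}(y^\top x)$ if $\mu\ge\lambda$, and zero otherwise. So (1) follows from Definition \ref{defphi}. For (2) we take $\varphi=b'^*b''^*$ and use Proposition \ref{product} and \eqref{diamond}.
\end{proof}

\section{A geometric realization of Lusztig's basis}

In this section $\g$ is of type $A,D,E$, all $d_i$ equal $1$, and $Q$ is an orientation of the Dynkin diagram.

\subsection{Strata of $2$-periodic complexes}
By \cite[Theorem 3.1]{SS}, the indecomposable $2$-periodic complexes of projective $\CC Q$-modules form a regular Nakajima category. The contractible ones form the singular Nakajima category $\cS$. They are the indecomposable projectives in the abelian category of all $2$-periodic complexes of $\CC Q$-modules. Hence the cyclic affine quiver variety $\cm_0(w)=\operatorname{rep}(w,\cS)$ is the variety of complexes
\[
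X=(X_0\rightleftarrows X_1)
\]
of $\CC Q$-modules with dimension vector $w\in\Gamma^2$. Let $G_w$ be the group of base changes.

The strata of $\cm_0(w)$ are the fibres of $X\mapsto\underline{\dim}\,K_{LR}X$, where $K_{LR}$ is the intermediate extension \cite[\S2]{SS}. The value of $K_{LR}X$ at a complex of projectives $G$ is the space of maps $G\to X$ which factor through a projective $\cS$-module. These are the null-homotopic maps. We write $\cl(S)$ for the IC complex of a stratum $S$. By the transversal slice theorem \cite[\S3.3]{Nakajima} it is constructible with respect to the strata.

\begin{lemma}\label{strata}
Two points of $\cm_0(w)$ lie in the same stratum if and only if they have isomorphic homology and the images of their differentials have the same dimension vectors. Every stratum is irreducible, and every $G_w$-equivariant local system on it is trivial.
\end{lemma}

\begin{proof}
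Let $\mathrm{Im}_n\subset\mathrm{Ker}_n\subset X_n$ be the boundaries and cycles, and $H_n$ the homology. Up to a shift, a non-contractible indecomposable $G$ is the minimal projective resolution $P'\to P''$ of an indecomposable module $M$, with $P''$ in degree $0$. A null-homotopic map has components $dh$ and $h|_{P'}+dh'$, where $h:P''\to X_1$ and $h':P'\to X_0$. The first component is an arbitrary map $P''\to\mathrm{Im}_0$. When it vanishes, the second one runs through a subspace of $\Hom(P',\mathrm{Ker}_1)$ with quotient $\Ext^1(M,H_1)$. Therefore
\[
\dim(K_{LR}X)(G)=\dim\Hom(P'',\mathrm{Im}_0)+\dim\Hom(P',\mathrm{Ker}_1)-\dim\Ext^1(M,H_1),
\]
and there is a similar formula with $0$ and $1$ exchanged. This proves sufficiency.

Conversely, projective modules $M$ recover the dimension vectors of the $\mathrm{Im}_n$, and hence of the $\mathrm{Ker}_n$ and $H_n$. The formula then gives $\dim\Ext^1(M,H_n)$ for all $M$. The Euler form gives $\dim\Hom(M,H_n)$, and these numbers determine $H_n$.

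Forget the arrows of $Q$, except for their action on homology. On the resulting data the group $G_w$ acts transitively, within a given stratum. The stabilizer $G'$ is the unit group of an algebra, so it is connected. Choose splittings $X_0=\mathrm{Im}_0\oplus H_0\oplus\mathrm{Im}_1$ and $X_1=\mathrm{Im}_1\oplus H_1\oplus\mathrm{Im}_0$. The possible arrows are the block triangular matrices with prescribed blocks on the $H_n$ and with equal blocks on the two copies of each $\mathrm{Im}_n$. They form an affine space $\mathbb A$. Thus the stratum is $G_w\times_{G'}\mathbb A$, and the last claim follows.
\end{proof}

\subsection{Qin's construction}
Let $\ck$ be the split Grothendieck group of direct sums of shifts of the $\cl(S)$, for all $w$. It is a free $\ca$-module, with $q^{\pm1}$ acting by the shifts. Consider
\[
\cm_0(w')\times\cm_0(w'')\xleftarrow{\ p\ }F_{w',w''}\xrightarrow{\ j\ }\cm_0(w'+w''),
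\]
where $F_{w',w''}$ consists of the complexes preserving a fixed graded subspace, and $p$ records the subcomplex and the quotient. The functor $\Res=p_!j^*$ sends each $\cl(S)$ to a sum of shifted external products of such complexes. So the graded dual $\ck^*$ is an algebra. Let $L(S)\in\ck^*$ be dual to $\cl(S)$.

The isomorphism in the next theorem is due to Qin \cite{Qin}. The identification of the bases is due to Lu and Pan \cite{LuPan}, see also the introduction of \cite{CLPRW}.

\begin{theorem}\label{qin}
After a twist of the product by powers of $q^{1/2}$ depending only on dimension vectors, there is an algebra isomorphism $\ck^*\otimes k\cong\hU$ which sends the $L(S)$ to the double canonical basis. The subalgebras $U^+$ and $(U^+)^\top$ correspond to the complexes concentrated in one degree or in the other. The two differentials can be named $d_+$ and $d_-$ so that $K_i^\pm$ corresponds to the stratum where $X_0=X_1$ is the simple module at $i$ and $d_\pm\neq0$.
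\end{theorem}

\subsection{Restriction to morphisms}
Let $Z\subset\cm_0(w)$ be the closed subvariety $d_+=0$. It parametrizes morphisms of $\CC Q$-modules. By Lemma \ref{strata} it is a union of strata, each consisting of the morphisms with given kernel and cokernel.

Scaling $d_+$ defines an action of $\CC^*$ which preserves the strata and contracts $\cm_0(w)$ onto $Z$. Restriction to $Z$ is therefore a hyperbolic localization, and $\cl(S')|_Z$ is a semisimple complex by Braden's theorem \cite{Braden}. It is $G_w$-equivariant and constructible with respect to the strata. So by Lemma \ref{strata}
\[
\cl(S')|_Z\cong\bigoplus_{S\subset Z}\ \bigoplus_{n\ge0}\cl(S)[n]^{\oplus m_n(S',S)}.
\]
Only $n\ge0$ occurs, because restriction to a closed subvariety is right $t$-exact. Put $m(S',S)=\sum_nm_n(S',S)\,q^n\in\N[q]$.

\begin{proposition}\label{restriction}
A stratum $S$ lies in $Z$ if and only if $L(S)$ has the form $K_\nu^-\dm(x\bullet y)$. If $L(S)=x\bullet y$, then in $\hU$
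\[
x\circ_-y=\sum_{S'}m(S',S)\,L(S').
\]
\end{proposition}

\begin{proof}
Restriction to $Z$, followed by extension by zero, is an idempotent endomorphism $\cf\mapsto\cf|_Z$ of $\ck$. Let $r$ be the dual idempotent of $\hU$. For $S\subset Z$, the coefficient of $L(S')$ in $r(L(S))$ is $m(S',S)$, up to the substitution $q\mapsto q^{-1}$ coming from the choice of shift. We determine the kernel and the image of $r$.

The kernel is spanned by the $L(S)$ with $S\not\subset Z$, so it contains the $K_i^+$. Subcomplexes and quotients of a point of $Z$ lie in $Z$. Hence $\Res$ sends complexes supported on $Z$ to complexes supported on $Z\times Z$, and the kernel is an ideal. It therefore contains the ideal $\mathfrak I$ generated by the $K_i^+$.

The image consists of the functionals $\phi$ with $\phi(\cf)=\phi(\cf|_Z)$ for all $\cf$. Consider an extension of two complexes concentrated in opposite degrees. Its only nonzero differential goes from the quotient to the subcomplex. So for one of the two orders all these extensions lie in $Z$. It follows that the image contains either $(U^+)^\top U^+$ or $U^+(U^+)^\top$.

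We claim that the image is stable under multiplication by $K_i^-$. Let $Y$ be a point in the stratum of $K_i^-$. This stratum is open in the variety $\{d_+d_-=0\}\subset\CC^2$. Hence $K_i^-$ is, up to a shift, the functional taking the stalk at $Y$. Let $\phi$ be in the image. Then $(K_i^-\phi)(\cf)$ is a fixed power of $q^{1/2}$ times
\[
\phi\bigl((\Res\cf)|_{\{Y\}\times\cm_0(w)}\bigr)=\phi\bigl((\Res\cf)|_{\{Y\}\times Z}\bigr).
\]
By base change this depends only on the restriction of $\cf$ to the extensions $X'$ of $Y$ and a complex $X\in Z$. Since $Y$ is acyclic, $X'$ and $X$ have the same homology. So $\operatorname{rk}d_++\operatorname{rk}d_-$ increases by exactly one from $X$ to $X'$. The rank of $d_-$ increases by at least one. Hence $X'\in Z$, which proves the claim.

Put $W=k[K_i^-:i\in I]\,(U^+)^\top U^+$. We have shown that the image of $r$ contains $W$ or $\overline W$. By the triangular decomposition, $\hU=W\oplus\mathfrak I=\overline W\oplus\mathfrak I$. So the kernel of $r$ is exactly $\mathfrak I$, and $r$ is the projection onto $W$ or onto $\overline W$. This proves the first statement.

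By Lemma \ref{truncation}, $r(x\bullet y)$ equals $x\circ_-y$ or its bar conjugate. Hence the coefficient of $L(S')$ in $x\circ_-y$ is $m(S',S)$ or $\overline{m(S',S)}$. By Theorems \ref{heis} and \ref{main} this coefficient is a polynomial in $q$. As $m(S',S)$ is also a polynomial in $q$, the two are equal in either case.
\end{proof}

For $b=(\lambda,v,u)\in\dB$ let $S_b(\nu^+,\nu^-)$ be the stratum corresponding to $K^+_{\nu^+}K^-_{\nu^-}\dm(x_v\bullet x_u)$, and put $S_b=S_b(0,0)$.

\begin{theorem}\label{geometric}
Let $b\in\dB$. The strata $S_b(0,\nu)$ lie in the varieties $Z$ of morphisms, and the following hold.
\begin{enumerate}
\item On every finite-dimensional module,
\[
b=\sum_{\nu\in\Gamma}\ \sum_{x,y\in B^*}n^\nu_{x,y}\ \theta_x^J\,T1_{\lambda+\nu}\,\theta_y^\top ,
\]
where $n^\nu_{x,y}\in\N[q^{-1}]$ is, up to a shift, the graded multiplicity in $\Res\cl(S_b(0,\nu))$ of the complex dual to $y^\top\otimes x$.
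\item If $\nu=\lambda'+\lambda''-\lambda\in\Gamma$, then the coefficient of $b'\otimes b''$ in $\Delta(b)$ is, up to a shift, the graded multiplicity of $\cl(S_{b''})\boxtimes\cl(S_{b'})$ in $\Res\cl(S_b(0,\nu))$.
\item Write $\Phi(b^*)=\sum_{b'}P_{b,b'}C_{b'}$. If \eqref{labels} holds for some $\nu^\pm\in\Gamma$, then
\[
P_{b,b'}=m\bigl(S_{b'}(\nu^+,\nu^-),S_b\bigr),
\]
and otherwise $P_{b,b'}=0$. In particular $P_{b,b'}\in\N[q]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is part of Proposition \ref{restriction}. By Theorem \ref{qin}, the functional $n_{b,\nu}$ is evaluation at $\cl(S_b(0,\nu))$. So (1) and (2) follow from Corollary \ref{formula}. The numbers $n^\nu_{x,y}$ involve no positive powers of $q$ by Theorem \ref{BG} and Lemma \ref{truncation}.

For (3) we apply Proposition \ref{restriction} to $x_v\circ_-x_u$, pass to $U$ and apply $K_\kappa\dm$. By Theorem \ref{heis} the left hand side becomes $\Phi(b^*)$. As in the proof of Lemma \ref{truncation}, distinct $L(S')$ give distinct elements of $\bB$, and $L(S')$ gives $C_{b'}$ exactly when $S'=S_{b'}(\nu^+,\nu^-)$ with $\nu^\pm$ as in \eqref{labels}.
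\end{proof}

\begin{remark}\label{G2}
The hypothesis on $\g$ is needed for positivity. In any type, write
\[
x\circ_-E_i=x\bullet E_i+\sum_{x'\in B^*}p_{x'}\,K_i^+\dm x'.
\]
The nonzero $p_{x'}$ are among the $P_{b,b'}$. Subtracting the bar conjugate equation and using \eqref{comm} gives
\[
(q_i-q_i^{-1})\,\partial_ix=\sum_{x'}(p_{x'}-\overline{p_{x'}})\,x'.
\]
If all $p_{x'}$ lie in $\N[q]$, then the structure constants for left multiplication by $f_i$ on the canonical basis are nonnegative at $q=1$. A computation of Tsuchioka \cite{Tsuchioka} exhibits such a constant equal to $-1$ in type $G_2$. The $p_{x'}$ are also coefficients of $F_ix$ in the double canonical basis. So the same computation shows that \cite[Conjecture 1.21]{BG} fails in type $G_2$.
\end{remark}

\end{document}
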